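\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\diag}{\mathsf{diag}}
\newcommand{\md}{\mbox{--}\mathsf{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
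\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\idm}{\mathfrak m}

\title[Indecomposables over the real Gelfand order]{Indecomposable modules and complexes over the real Gelfand order and other nodal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burban and Drozd classified the modules with simple top over the real Gelfand order, which governs the principal block of real Harish-Chandra modules for $\SL_2(\RR)$. We give normal forms for all indecomposable modules and all indecomposable bounded complexes over this order, and determine which of them are of real, complex and quaternionic type. These results follow from a classification of the indecomposable objects in the derived category of an arbitrary nodal order over a complete discrete valuation ring, with no assumption on the residue field.
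\end{abstract}
\maketitle

\section{Introduction}

The classification of the Harish-Chandra modules in the principal block for $\SL_2(\RR)$ was proposed as a problem by Gelfand \cite{Gelfand} in 1970. Over $\CC$, these modules correspond to the finite dimensional nilpotent representations of the quiver
\begin{equation}\label{E:Quiver}
\xymatrix{
- \ar@/^/[rr]^{a_{-}} & & \star \ar@/^/[ll]^{b_{-}} \ar@/_/[rr]_{b_{+}} & & \ar@/_/[ll]_{a_{+}} +}
\qquad a_{-} b_{-} = a_{+} b_{+}.
\end{equation}
Tameness of this problem is due to Nazarova and Roiter \cite{NR}, and its solution to Bondarenko \cite{Bon} and Crawley-Boevey \cite{CB}. Over algebraically closed fields, Burban and Drozd \cite{Nodal} treated the derived categories of all nodal orders, and Burban and Gnedin \cite{BG} recently worked out the case \eqref{E:Quiver} in full detail.

Real Harish-Chandra modules lead to the \emph{real Gelfand order}
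\begin{equation}\label{E:Order}
A = \bigl\{(a_{ij}) \in H \,\big|\, a_{11} - a_{22},\ a_{12} + a_{21} \in \idm \bigr\},
\qquad
H = \begin{bmatrix} R & R & \idm \\ R & R & \idm \\ R & R & R \end{bmatrix},
\end{equation}
where $R = \RR[[t]]$ and $\idm = (t)$. Burban and Drozd identified their principal block with the category $\Rep(A)$ of finite dimensional $A$-modules \cite[Theorem 6.8]{BD}; Januszewski \cite{Jan} gave a description over any field of characteristic zero. Two classes of indecomposable objects of $\Rep(A)$ are determined in \cite{BD}: the six Schurian modules, and the absolutely cyclic modules, i.e.\ those with simple top. We remove the restriction on the top, then pass from modules to complexes, and finally allow any nodal order. Our results are as follows.
\begin{enumerate}
\item[(a)] We list \emph{all} indecomposable objects of $\Rep(A)$; see Theorem \ref{T:Modules}. Each is the cokernel of a diagonal or a block-cyclic matrix. We compute their tops, their dimension vectors and the residue division algebras of their endomorphism rings. The members with simple top are those of \cite[Theorem 4.6]{BD}.
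\item[(b)] We list all indecomposable objects of $D^b(A\md)$; see Theorem \ref{T:Complexes}.
\item[(c)] We classify the indecomposable objects of $D^-(A\md)$ for \emph{every} nodal order $A$ over a complete discrete valuation ring; see Theorem \ref{T:Nodal}. Mixed characteristic, characteristic two, inseparable extensions and non-commutative residue division algebras are all allowed.
\item[(d)] We find all indecomposable complex Harish-Chandra modules in the principal block that are self-conjugate but have no real form; see Corollary \ref{C:Forms}.
\end{enumerate}

As noted in \cite[Remark 4.7]{BD}, the theories of Iyama \cite{Iyama} and of Bennett-Tennenhaus and Crawley-Boevey \cite{BTCB} parametrize the indecomposable objects of $\Rep(A)$ in principle, but do not seem to yield the theorems of \cite{BD}. Thus the contribution of (a) is the normal form and the invariants. To our knowledge, (b) and (c) are new also as parametrizations. Besides \cite{Nodal, BG}, the closest result is Bennett-Tennenhaus' classification of complexes over complete gentle algebras \cite{BT}. None of these three papers covers the order \eqref{E:Order}.

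The passage to linear algebra in Section \ref{S:LinAlg} adapts the method of \cite{Nodal}. The resulting problem is of the kind solved in \cite{Bon, CB} and, over division rings, in \cite{Iyama, BTCB}, and the shape of the answer is the one found there. We give a direct proof in Section \ref{S:Reduction}, since we need morphisms and representations of infinite total dimension. The idea of reducing a problem to another one of the same class goes back to \cite{NR}. Iterated refinement of filtrations is familiar from \cite{GP} and, for pairs of flags, from the work of B\'edard and Lusztig; see \cite{Lusztig}.

\smallskip
\noindent
\emph{List of notation}.
\begin{itemize}
\item $\NN = \{1, 2, \dots\}$, and $\HH$ is the algebra of real quaternions.
\item $A$ is any nodal order in Sections \ref{S:LinAlg}--\ref{S:Reduction}, and the order \eqref{E:Order} afterwards.
\item $A\md$ is the category of finitely generated left $A$-modules. Differentials lower the degree, so objects of $D^-(A\md)$ are complexes with $X_n = 0$ for $n \ll 0$.
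\item $\Delta(M) = \End(M)/\rad\End(M)$.
\item $g_\lambda \in \RR[u]$ is the minimal polynomial of $\lambda \in \CC^\ast$.
\item For $c = (c_1, \dots, c_r)$ we put $|c| = \sum c_i$ and $c^\op = (c_r, \dots, c_1)$.
\end{itemize}

\section{Complexes over a nodal order as a problem of linear algebra}\label{S:LinAlg}

An additive functor is an \emph{epivalence} if it is full, essentially surjective and reflects isomorphisms. Such a functor induces a bijection on isomorphism classes, and it preserves and reflects indecomposability. It also preserves $\Delta$, since $1 + f$ is invertible for every endomorphism $f$ that it kills. Let $k$ be a field.

\begin{definition}
A \emph{datum} is a countable set $\cX$ with an involution $x \mapsto x^\ast$, a finite dimensional division $k$-algebra $D_x$ for each $x$, and a semisimple $k$-algebra $B_o \supseteq D_o = \prod_{x \in o} D_x$ for each orbit $o = \{x, x^\ast\}$. Each orbit is of one of three types.
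\begin{enumerate}
\item[(a)] \emph{Free}: $x = x^\ast$ and $B_o = D_o$.
\item[(b)] \emph{Special}: $x = x^\ast$ and $\dim_k B_o = 2 \dim_k D_o$.
\item[(c)] \emph{Tied}: $x \ne x^\ast$, $B_o = M_2(D_x)$, and $D_o$ is embedded as the diagonal by means of a fixed isomorphism $D_x \cong D_{x^\ast}$.
\end{enumerate}
A \emph{representation} of $\cX$ is a family of finite dimensional $B_o$-modules $V_o = \bigoplus_{x \in o} V_x$. In case (c), such a module is simply a semilinear bijection $V_x \to V_{x^\ast}$.
\end{definition}

A \emph{filtration} of $V$ indexed by a totally ordered set is a family $F_y = \bigoplus_{z \le y} V^z$ coming from some decomposition $V = \bigoplus_z V^z$. We put $F_{<y} = \sum_{z<y} F_z$ and $\gr_y V = F_y/F_{<y}$.

\begin{definition}
A \emph{bunch} consists of two data $\cX$, $\cY$ and a map $p\colon \cY \to \cX$ with totally ordered fibres such that $D_y = D_{p(y)}$. The category $\Rep(\cX, \cY)$ is defined as follows.

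\smallskip\noindent
(I) An object is a representation $V$ of $\cX$, with a filtration of each $V_x$ by $D_x$-subspaces indexed by $p^{-1}(x)$, and with a structure of a representation of $\cY$ on the family of $D_y$-spaces $\gr V = (\gr_y V)_{y \in \cY}$.

\smallskip\noindent
(II) A morphism is a filtered morphism $f$ of representations of $\cX$ such that $\gr f$ is a morphism of representations of $\cY$.
\end{definition}

Let $R$ be a complete discrete valuation ring with residue field $k$. An $R$-order $A$ in a semisimple algebra is \emph{nodal} if it has a hereditary overorder $H$ such that $J := \rad A = \rad H$ and $H \otimes_A U$ has length at most two over $A$ for each simple $A$-module $U$. Put $\bar A = A/J$ and $\bar H = H/J$. Choose orthogonal primitive idempotents $\varepsilon_i \in H$, $i \in I$, one in each conjugacy class, and put
$$
L_i = H\varepsilon_i, \qquad D_i = \varepsilon_i \bar H \varepsilon_i, \qquad \varepsilon = \sum\nolimits_i \varepsilon_i, \qquad
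B = \End_{\bar A}(\varepsilon \bar H) \supseteq \prod\nolimits_i D_i.
$$
The right $\bar A$-module $\varepsilon \bar H$ is faithful. Hence $B$ is semisimple, and $\varepsilon \bar H \otimes_{\bar A} -$ is an equivalence $\bar A\md \to B\md$. The next lemma is a variant of the description of semisimple nodal pairs in \cite[Section 5]{RealNodal}.

\begin{lemma}\label{L:Datum}
There is an involution on $I$ and a decomposition $B = \prod_o B_o$ that make $I$ into a datum.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be simple modules over $\bar A$ and $\bar H$, with endomorphism algebras of dimensions $a$ and $h$. Then $\dim_k \varepsilon V = h$, and $[\bar H \otimes U : V]\, h = [V : U]\, a$ by adjunction. The simple factor of $B$ belonging to $U$ is the endomorphism algebra of $\varepsilon \bar H \otimes U$ over $\End(U)$, so it has dimension $(\dim_k \varepsilon \bar H \otimes U)^2/a$. The length condition leaves five possibilities, in which $U \not\cong U'$ and $V \not\cong V'$:
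$$
\begin{array}{c|c|c|c|c}
\bar H \otimes U & \text{restriction of } V & & \dim_k B_o & \text{type} \\ \hline
V & U & a = h & h & \text{free} \\
V & U \oplus U' & a = a' = h & h + h & \text{special} \\
V & U^2 & h = 2a & 2h & \text{special} \\
V^2 & U & a = 2h & 2h & \text{special} \\
V \oplus V' & U & a = h = h' & 4h & \text{tied}
\end{array}
$$
In the second row $\bar H \otimes U' = V$ as well, and $B_o$ is the product of the factors belonging to $U$ and $U'$. In the last row $\varepsilon V$ and $\varepsilon V'$ are lines over $\End(U)$, so $B_o$ is an algebra of $2 \times 2$ matrices with diagonal $D_o$.
\end{proof}

We use the structure theory of hereditary orders \cite[\S 39]{Reiner}: the ideal $J$ is invertible, and the non-zero submodules of $L_i$ are the $J^m L_i \cong L_{\nu^m(i)}$, where $\nu$ is a permutation of $I$. The rings $H/J^n$ are therefore serial, and every finitely generated $H$-module is a direct sum of modules $L_i$ and $L_i/J^m L_i$. Fix isomorphisms $\pi\colon L_{\nu^m(i)} \to J^m L_i$. They induce isomorphisms $\End(L_i) \cong \End(L_{\nu^m(i)})$, and hence $D_i \cong D_{\nu^m(i)}$.

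The \emph{bunch of $A$} is defined as follows. The datum $\cX = \ZZ \times I$ consists of one copy of the datum of Lemma \ref{L:Datum} for each \emph{degree} $n \in \ZZ$. The fibre of $\cY$ over $(n,i)$ consists of the triples $(n,i,m)$, where $m$ runs through the chain
$$
1 \prec 2 \prec \dots \prec \infty \prec \dots \prec -2 \prec -1.
$$
The elements $(n,i,\infty)$ are free. For $m \in \NN$, the element $(n,i,m)$ is tied to $(n+1, \nu^m(i), -m)$ by the above isomorphism.

\begin{proposition}\label{P:Complexes}
There is an epivalence from $D^-(A\md)$ to the full subcategory of $\Rep(\cX, \cY)$ formed by the objects with $V_{(n,i)} = 0$ for $n \ll 0$.
\end{proposition}

\begin{proof}
We identify $D^-(A\md)$ with the homotopy category of minimal complexes $X$ of finitely generated projective modules; minimal means $\partial X \subseteq JX$. Put $Y = H \otimes_A X$. Then $JY = JX \subseteq X \subseteq Y$, and $\varepsilon (Y_n/JY_n) = \varepsilon \bar H \otimes_{\bar A} X_n/JX_n$ is a $B$-module. Thus the spaces $V_{(n,i)} = \varepsilon_i(Y_n/JY_n)$ form a representation of $\cX$. A chain map $Y \to Y'$ sends $X$ into $X'$ if and only if it induces $B$-linear maps.

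Conversely, let $Y$ be a minimal complex over $H$ with $B$-module structures on the $\varepsilon(Y_n/JY_n)$ extending the action of $\prod D_i$. They give isomorphisms $\bar H \otimes_{\bar A} U_n \cong Y_n/JY_n$, which lift to $H \otimes_A X_n \cong Y_n$ for projective covers $X_n$ of $U_n$. The $X_n$ form a subcomplex, because $\partial Y \subseteq JY \subseteq X$.

As $H$ is hereditary, $Y$ is the direct sum of the minimal resolutions of its homology modules. So it is a direct sum of \emph{elementary} complexes: $L_{\nu^m(i)} \xrightarrow{\pi} L_i$ in degrees $n+1$ and $n$, and $L_i$ in degree $n$. Label the terms of the first by $(n+1, \nu^m(i), -m)$ and $(n,i,m)$, and the second by $(n,i,\infty)$. The labels define a filtration of $V_{(n,i)}$. It is functorial, since for $m \in \NN$ its terms $F_m$, $F_\infty$, $F_{-m}$ are the images of
$$
\{y \in \varepsilon_i Y_n \mid J^m y \subseteq \partial Y\}, \qquad
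\{y \in \varepsilon_i Y_n \mid \partial y = 0\}, \qquad
\{y \in \varepsilon_i Y_n \mid \partial y \in J^m Y\}.
$$
Two graded pieces with tied labels have bases indexed by the same elementary summands, which gives a semilinear bijection between them. This is also functorial, because the two components of an endomorphism of an elementary complex correspond under $\pi$. Null-homotopic maps induce zero on $V$, so we obtain a functor to $\Rep(\cX, \cY)$.

It reflects isomorphisms by Nakayama's lemma. To realize a given object $V$, choose bases of the graded pieces that correspond under the ties, and lift them to $V$. This determines $Y$, and then $X$ as above.

For fullness, by the first paragraph it suffices to lift to a chain map $Y \to Y'$ every family of filtered $D_i$-linear maps that respects the ties of $\cY$. We may assume that $Y$ and $Y'$ are elementary. The case $Y = Y'$ is clear. Otherwise we have to show the following: if $Y_n = Y'_n = L_i$ with labels $m \succ m'$, then each $\phi \in \End(L_i)$ extends to a chain map whose other components take values in $JY'$. If $m, m' \in \NN$, restrict $\phi$ to $J^m L_i \subseteq J \cdot J^{m'} L_i$. If $m$ and $m'$ are negative, then $Y = (L_i \subset J^m L_i)$, and we extend $\phi$ to $J^m L_i \subseteq J \cdot J^{m'} L_i$. In the remaining cases $Y_{n+1} = 0 = Y'_{n-1}$, and we extend $\phi$ by zero.
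\end{proof}

\section{Indecomposable complexes over a nodal order}\label{S:Reduction}

Let $(\cX, \cY)$ be any bunch. We shall construct a new bunch $(\cY, \cZ)$ and a full functor $\Rep(\cX, \cY) \to \Rep(\cY, \cZ)$, and then iterate.

Fix a non-free orbit $o$ of $\cX$, and write $B = B_o$, $D = D_o$. In the special case choose any $j \in B \setminus D$. In the tied case put $j = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$. In both cases $B = D \oplus jD = D \oplus Dj$, and there is an automorphism $\sigma$ of $D$ with $j\lambda - \sigma(\lambda) j \in D$ for all $\lambda \in D$. For a $D$-module $U$ we have $B \otimes_D U = U \oplus jU$ over $k$.

We order $p^{-1}(o)$ totally, placing one fibre before the other in the tied case. Then $V_o$ is a $B$-module filtered by $D$-submodules $F_y$, $y \in p^{-1}(o)$. Call such a filtered module \emph{elementary} if it is of one of the following kinds:
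\begin{enumerate}
\item[(i)] a $B$-module $V_{yy}$ whose filtration jumps only at $y$;
\item[(ii)] $B \otimes_D V_{xy}$ with $x < y$, where the filtration jumps from $0$ to $V_{xy}$ at $x$, and from $V_{xy}$ to the whole module at $y$.
\end{enumerate}

\begin{lemma}\label{L:Split}
Every filtered $B$-module $V$ is a direct sum of elementary ones:
\begin{equation}\label{E:Split}
V = \bigoplus_y V_{yy} \oplus \bigoplus_{x<y} B \otimes_D V_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
The largest $B$-submodule of $F_y$ is $C_y = \{v \in F_y \mid jv \in F_y\}$. Define $C_{<y}$ from $F_{<y}$ in the same way. For $x<y$ choose a $D$-complement $V_{xy}$ of $(F_{<x} \cap C_y) + (F_x \cap C_{<y})$ in $F_x \cap C_y$. Then
\begin{equation}\label{E:Step}
F_z \cap C_y = (F_z \cap C_{<y}) \oplus \bigoplus_{x \le z} V_{xy} \qquad \text{for } z<y.
\end{equation}
In particular, $F_{<y} \cap C_y = C_{<y} \oplus U_y$, where $U_y = \bigoplus_{x<y} V_{xy}$. Suppose that $u + ju' \in C_{<y}$ with $u, u' \in U_y$. Then $u'$ and $ju'$ lie in $F_{<y}$, so $u' \in C_{<y} \cap U_y = 0$, and then $u = 0$. Hence $C_{<y} \oplus (B \otimes_D U_y)$ embeds into $C_y$. It has a complement $V_{yy}$, since $B$ is semisimple. This gives \eqref{E:Split} as a decomposition of $B$-modules. It respects the filtrations, because $F_z = C_z \oplus \bigoplus_{x \le z < y} V_{xy}$ by \eqref{E:Step}.
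\end{proof}

Define a filtration $G$ of $\gr_y V$ by
$$
G_z = \begin{cases}
\text{the image of } F_y \cap C_z & \text{if } z \ge y, \\
\text{the image of } B(F_z \cap C_y) & \text{if } z < y,
\end{cases}
$$
and denote its graded pieces by $\gr_{(y,z)} V$. Take any decomposition \eqref{E:Split} and put $V_{yx} = jV_{xy}$ for $x<y$. Then $\gr_y V = \bigoplus_z V_{yz}$ and $G_z = \bigoplus_{z' \le z} V_{yz'}$. We read off the following facts.
\begin{itemize}
\item $\gr_{(y,y)} V = C_y/B(F_{<y} \cap C_y) \cong V_{yy}$ is a $B$-module.
\item For $x<y$, multiplication by $j$ on $F_x \cap C_y$ induces a $\sigma$-semilinear bijection $\gr_{(x,y)} V \to \gr_{(y,x)} V$.
\item In the tied case $\gr_{(y,z)} V = 0$ unless $p(z) = p(y)^\ast$, since $j$ interchanges the two components of $V$.
\end{itemize}
These structures are functorial in $V$. Accordingly, put
$$
\cZ = \bigl\{(y,z) \in \cY \times \cY \,\big|\, p(z) = p(y)^\ast, \text{ and } y = z \text{ if } p(y) \text{ is free}\bigr\},
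$$
with $(y,z)^\ast = (z,y)$ and $D_{(y,z)} = D_y$. An element $(y,y)$ inherits the type, the algebra and the choice of $j$ from $p(y)$. For $x<y$, the elements $(x,y)$ and $(y,x)$ are tied by $\sigma$. We map $(y,z)$ to $y$ and order the fibres by $z$. Over free orbits of $\cX$ we let $G$ be trivial. Then $V \mapsto \gr V$ is a functor
$$
\FF\colon \Rep(\cX, \cY) \lar \Rep(\cY, \cZ).
$$

\begin{lemma}\label{L:Full}
Let $o$ be an orbit of $\cX$, and let $V$, $V'$ be filtered $B_o$-modules as above. Suppose that $D_y$-linear maps $g_y\colon \gr_y V \to \gr_y V'$, $y \in p^{-1}(o)$, preserve $G$ and that the induced maps respect the orbits of $\cZ$ over $o$. Then $g = \gr f$ for some filtered $B_o$-linear map $f\colon V \to V'$.
\end{lemma}

\begin{proof}
The free case is clear. Otherwise we may assume that $V$ is elementary, and we decompose $V'$ as in \eqref{E:Split}.

(i) Let $V = V_{yy}$. Put $U = \bigoplus_{x<y} V'_{xy}$ and $N = (B \otimes_D U)/U$. Then $g_y$ maps $V$ to $G_y = V'_{yy} \oplus N$, and its first component is $B$-linear. The projection onto $N$ is adjoint to a $B$-linear map $B \otimes_D U \to \Hom_D(B,N)$. The kernel of this map is a $B$-submodule contained in $U$, hence zero. Both sides have dimension $2\dim_k U$, so the map is bijective. By adjunction, the second component of $g_y$ lifts to a $B$-linear map $V \to B \otimes_D U$. This gives $f\colon V \to C'_y$.

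(ii) Let $V = B \otimes_D V_{xy}$. Every $D$-linear map $h\colon V_{xy} \to F'_x \cap C'_y$ extends to a filtered $B$-linear map $\hat h\colon V \to V'$. As $g_x$ preserves $G$, it lifts to such a map $h$. Subtracting $\gr \hat h$, we may assume that $g_x = 0$. Then $g$ induces zero on $\gr_{(x,y)} V$, hence also on $\gr_{(y,x)} V$. So $g_y$ takes values in $G_{<x} = \bigoplus_{x'<x} jV'_{x'y}$. Thus $g_y(ju) = jh'(u)$ for a $D$-linear map $h'\colon V_{xy} \to \bigoplus_{x'<x} V'_{x'y}$. The extension of $h'$ induces $0$ on $\gr_x V$ and $g_y$ on $\gr_y V$.
\end{proof}

Iterating, we obtain data $\cX_0 = \cX \leftarrow \cX_1 = \cY \leftarrow \cX_2 = \cZ \leftarrow \cdots$ and objects $V^{(m)} = \FF^m(V)$ of $\Rep(\cX_m, \cX_{m+1})$. We now describe the limit.

\begin{definition}
A \emph{walk} is a non-empty set $\Gamma$ with a transitive action of the group $W = \langle \alpha, \beta \mid \alpha^2, \beta^2 \rangle$ and a labelling $\ell\colon \Gamma \to \cY$ such that
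\begin{enumerate}
\item[(a)] $p\ell(\alpha v) = p\ell(v)^\ast$, and $\alpha v = v$ if $p\ell(v)$ is free;
\item[(b)] $\ell(\beta v) = \ell(v)^\ast$, and $\beta v = v$ if $\ell(v)$ is free.
\end{enumerate}
It is \emph{reduced} if the functions $w \mapsto \ell(wv)$ on $W$, for $v \in \Gamma$, are pairwise distinct.
\end{definition}

The two-element orbits of $\alpha$ and of $\beta$ are the \emph{edges} of $\Gamma$. They make $\Gamma$ a cycle or a possibly infinite path. Each fixed point $v$ of $\alpha$, and each fixed point of $\beta$, is an \emph{end}. It is free or special according to the type of $p\ell(v)$, respectively $\ell(v)$. Let $\Omega$ be the disjoint union of all reduced walks, one from each isomorphism class. Every walk has a unique label-preserving $W$-map to $\Omega$, which identifies the vertices defining the same function.

Write $\alpha_m = \alpha$ for even $m$ and $\alpha_m = \beta$ for odd $m$. Define $\ell_m\colon \Omega \to \cX_m$ by
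\begin{equation}\label{E:Labels}
\ell_0 = p\ell, \qquad \ell_1 = \ell, \qquad \ell_{m+2}(v) = \bigl(\ell_{m+1}(v), \ell_{m+1}(\alpha_m v)\bigr).
\end{equation}
This makes sense because, inductively, $\ell_m(\alpha_m v) = \ell_m(v)^\ast$, and $\alpha_m v = v$ if $\ell_m(v)$ is free.

\begin{lemma}\label{L:Limit}
The maps $\ell_m$ give a bijection $\Omega \to \varprojlim \cX_m$.
\end{lemma}

\begin{proof}
The maps $\cX_{m+2} \to \cX_m$ commute with $\ast$. So we can let $\alpha$ and $\beta$ act on the limit by applying $\ast$ to the even, respectively odd, coordinates. Label a point by its coordinate in $\cX_1$. If its coordinate in $\cX_m$ is free, then so are all its coordinates of the same parity, and it is fixed by $\alpha_m$. Hence the orbits in the limit are walks. The coordinates satisfy \eqref{E:Labels}, so a point is determined by the labels of its translates. Therefore the canonical map from the limit to $\Omega$ is injective. It is left inverse to $(\ell_m)$, which is equivariant and preserves labels.
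\end{proof}

Put $D_v = D_{\ell(v)}$. An end of $\Omega$ inherits the algebra $B_o$ of its label. An $\alpha_m$-edge $\{v, v'\}$ maps to a tied orbit of $\cX_m$ for all large $m$ of the given parity, always with the same isomorphism $D_v \cong D_{v'}$. Explicitly, if the image of the edge in $\cX$ (for $\alpha$) or in $\cY$ (for $\beta$) is tied, this is the isomorphism of that tie. Otherwise the image is special, and we call the edge \emph{folded}. In this case there is a unique $m$ of the given parity with $\ell_m(v) = \ell_m(v')$ and $\ell_{m+1}(v) \ne \ell_{m+1}(v')$. We direct the edge so that $\ell_{m+1}(v) < \ell_{m+1}(v')$, and the isomorphism is $\sigma\colon D_v \to D_{v'}$.

Let $\Rep(\Omega)$ be the category of families $(N_v)_{v \in \Omega}$ of $D_v$-spaces with a semilinear bijection along each edge and a $B_o$-module structure at each special end, such that $\bigoplus_{\ell_0(v) = x} N_v$ is finite dimensional for every $x \in \cX$.

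Let $V$ be an object of $\Rep(\cX, \cY)$ and $x \in \cX$. The spaces $V^{(m)}_z$ with $z \in \cX_m$ over $x$ are the graded pieces of finer and finer filtrations of $V_x$. For large $m$, each non-zero one therefore has a filtration with a single jump; we say that $V^{(m)}$ is \emph{stable} over $x$. When the filtrations over an orbit have single jumps, $\FF^2$ leaves the corresponding $B_o$-module unchanged. By Lemma \ref{L:Limit} we thus obtain a functor
$$
\FF^\infty\colon \Rep(\cX, \cY) \lar \Rep(\Omega), \qquad \FF^\infty(V)_v = V^{(m)}_{\ell_m(v)} \quad \text{for } m \gg 0,
$$
and $\dim_k V_x = \sum_{\ell_0(v) = x} \dim_k \FF^\infty(V)_v$.

\begin{proposition}\label{P:Epivalence}
The functor $\FF^\infty$ is an epivalence.
\end{proposition}

\begin{proof}
A filtered map that is bijective on all graded pieces is an isomorphism of filtered spaces. Applying this finitely many times over each $x \in \cX$, we see that $\FF^\infty$ reflects isomorphisms.

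\smallskip\noindent
\emph{Essential surjectivity}. Let $N$ be an object of $\Rep(\Omega)$. For a folded edge $v \to v'$, the given bijection identifies $N_{v'}$ with $(B_o \otimes_{D_v} N_v)/N_v$. Choose a $D_v$-linear section of this quotient. It makes $N_v \oplus N_{v'} \cong B_o \otimes_{D_v} N_v$ into a $B_o$-module. Now put
$$
V^{[m]}_z = \bigoplus_{\ell_m(v) = z} N_v, \qquad z \in \cX_m.
$$
This is a representation of $\cX_m$: an $\alpha_m$-orbit contributes its given structure if $\ell_m$ is injective on it, and the structure just chosen otherwise. Filter $V^{[m]}$ by the values of $\ell_{m+1}$. Then $\gr V^{[m]} = V^{[m+1]}$, so $V^{[m]}$ is an object of $\Rep(\cX_m, \cX_{m+1})$. Over a non-free orbit of $\cX_m$, the decomposition by $\alpha_m$-orbits is a decomposition into elementary modules. Hence $\FF(V^{[m]}) = V^{[m+1]}$ for all $m$, and $\FF^\infty(V^{[0]}) \cong N$.

\smallskip\noindent
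\emph{Fullness}. Let $g\colon \FF^\infty(V) \to \FF^\infty(V')$, and let $\cS \subseteq \cX$ be finite. Call an orbit of $\cX_m$ \emph{inner} if all its elements lie over $\cS$. Let $\mathcal A_\cS$ be the set of families of filtered $D_z$-linear maps
$$
f^{(m)}_z\colon V^{(m)}_z \lar V'^{(m)}_z \qquad (m \ge 0,\ z \in \cX_m \text{ over } \cS)
$$
that satisfy $\gr f^{(m)} = f^{(m+1)}$, are $B_o$-linear for all inner orbits $o$, and induce $g$ in the limit. Such a family is determined by $f^{(0)}$, so $\mathcal A_\cS$ is empty or a finite dimensional affine space over $k$.

It is not empty. Indeed, for large $m$ both objects are stable over $\cS$, and $\ell_m$ is injective on the finite set of vertices over $\cS$ where one of the two limits is non-zero. For these $m$ put $f^{(m)} = g$. Then construct the remaining $f^{(m)}$ by descending induction. On an inner orbit $o$ of $\cX_m$ use Lemma \ref{L:Full}, which applies because the orbits of $\cX_{m+2}$ over $o$ are inner. For the other $z$ take any filtered lift of $f^{(m+1)}$.

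Exhaust $\cX$ by an increasing sequence of finite sets $\cS$. The images of the restriction maps into a given $\mathcal A_\cS$ form a descending chain of non-empty affine subspaces, so they stabilize. By the Mittag-Leffler argument, $\varprojlim \mathcal A_\cS$ is not empty. Each of its elements is a morphism $f\colon V \to V'$ with $\FF^\infty(f) = g$.
\end{proof}

Let $\Gamma$ be a reduced walk, $v \in \Gamma$ and $D = D_v$. Transport along the edges identifies the representations of $\Gamma$ with the finite dimensional modules over the algebra
$$
\Lambda_\Gamma = \begin{cases}
D & \text{if $\Gamma$ is a path without special ends}, \\
B_o & \text{if $\Gamma$ has one special end, with algebra } B_o, \\
B_o \ast_D B_{o'} & \text{if $\Gamma$ has two special ends, with algebras } B_o, B_{o'}, \\
D[u, u^{-1}; \rho] & \text{if $\Gamma$ is a cycle}.
\end{cases}
$$
Here $\ast_D$ is the free product over $D$, and $\rho$ is the composite of the isomorphisms along the cycle.

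\begin{theorem}\label{T:Nodal}
Let $A$ be a nodal order over a complete discrete valuation ring. The isomorphism classes of indecomposable objects of $D^-(A\md)$ are in bijection with the pairs $(\Gamma, N)$, both taken up to isomorphism, where
\begin{enumerate}
\item[(a)] $\Gamma$ is a reduced walk for the bunch of $A$ with finitely many vertices of degree at most $n$, for every $n$;
\item[(b)] $N$ is an indecomposable finite dimensional $\Lambda_\Gamma$-module.
\end{enumerate}
The corresponding complex $X(\Gamma, N)$ has a local endomorphism ring with residue division algebra $\Delta(N)$. It is perfect if and only if $\Gamma$ is finite.
\end{theorem}

\begin{proof}
Compose the epivalences of Propositions \ref{P:Complexes} and \ref{P:Epivalence}; their proofs also construct $X(\Gamma, N)$. An indecomposable object of $\Rep(\Omega)$ is supported on one walk and is non-zero at each of its vertices. This gives the finiteness condition in (a), as well as the last assertion.
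\end{proof}

\section{Indecomposable complexes over the real Gelfand order}\label{S:Gelfand}

From now on $A$ is the order \eqref{E:Order}, which is nodal \cite[Section 2]{BD}. The indecomposable projective $H$-modules are the columns $L = (R, R, R)^{\mathsf T}$ and $Q = (\idm, \idm, R)^{\mathsf T}$, with $JL = Q$ and $JQ = tL$. For a real vector space $N$ with an operator $j$ such that $j^2 = -1$, put
$$
P(N) = \bigl\{(v_1, v_2, v_3)^{\mathsf T} \in L \otimes_\RR N = N[[t]]^3 \,\big|\, v_2(0) = j v_1(0)\bigr\}.
$$
Let $P = P(\RR^2) \subset L^2$, where $je_1 = e_2$. As in \cite{BD}, $P$ and $Q$ are the indecomposable projective $A$-modules, and their tops are denoted by $S$ and $T$. We have $JP = Q^2$, and either projection $P \to L$ is surjective with kernel $Q$. So $A$ has global dimension two, and $D^b(A\md)$ consists of the perfect complexes.

In the bunch of $A$ all division algebras are $\RR$. The elements $(n,Q)$ are free, and the elements $(n,L)$ are special with algebra $\CC = \RR[j]$. The maps $\pi$ are multiplications by powers $t^c$, where $m = 2c$ for $L \to L$ and $Q \to Q$, $m = 2c+1$ for $Q \to L$, and $m = 2c-1$ for $L \to Q$. Thus a walk has $L$-vertices and $Q$-vertices. Its $\alpha$-edges join $L$-vertices of equal degree, and its $\beta$-edges are \emph{arrows} $t^c$ that lower the degree by one. Its special ends are the $L$-vertices fixed by $\alpha$.

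A representation of a finite walk $\Gamma$, reduced or not, consists of real spaces $N_v$, maps $j\colon N_v \to N_{\alpha v}$ at the $L$-vertices with $j^2 = -1$, and maps $\theta\colon N_v \to N_{\beta v}$ at both ends of each arrow with $\theta^2 = 1$. It defines a complex $X(\Gamma, N)$ with terms
$$
X(\Gamma, N)_n = P\Bigl(\bigoplus_{p\ell(v) = (n,L)} N_v\Bigr) \oplus \bigoplus_{p\ell(v) = (n,Q)} Q \otimes N_v.
$$
The differential is the restriction of the sum of the maps $t^c \otimes \theta$ over all arrows. For reduced $\Gamma$ this is the complex of Theorem \ref{T:Nodal}, with $jN_v$ as the section chosen for a folded edge.

\begin{definition}
A \emph{string} is a finite walk with two free ends. An \emph{orientation} of a cycle is one of the two orbits of $\beta\alpha$ on it. A \emph{band} is a cycle without non-trivial automorphisms preserving the orientations. A string or band is \emph{symmetric} if it has a non-trivial automorphism.
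\end{definition}

For a string $\Gamma$, let $X(\Gamma)$ be the complex given by its unique representation with all $N_v = \RR$. Now let $\Gamma$ be an oriented band with $r$ arrows, and let $v$ belong to the orientation. A representation of $\Gamma$ is determined by the conjugacy class of the monodromy $u = (\theta j)^r$ on $N_v$. The number $r$ is even, since each arrow changes the degree by one. Hence $(j\theta)^r = u^{-1}$, and reversing the orientation inverts the monodromy. For $\lambda \in \CC^\ast$ and $s \in \NN$, let $X(\Gamma, \lambda, s)$ be the complex with $N_v = \RR[u]/(g_\lambda^s)$.

The \emph{double} of a walk with special ends consists of two copies of it, in which each special end is joined to its twin by an $\alpha$-edge.

\begin{lemma}\label{L:Double}
The non-symmetric strings and bands are the finite reduced walks without special ends. Doubling gives a bijection from the finite reduced walks with one special end to the symmetric strings, and from those with two special ends to the symmetric bands.
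\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite walk without special ends, and let $\bar\Gamma$ be its image in $\Omega$. As we travel along $\Gamma$, the image travels along $\bar\Gamma$ and turns back exactly at the special ends. It reaches a free end exactly when we do, since freeness is read from the label. So a string $\Gamma$ either equals $\bar\Gamma$, or is its double and $\bar\Gamma$ has one special end. A cycle $\Gamma$ runs $e \ge 1$ times around $\bar\Gamma$, or around the double of $\bar\Gamma$ if the latter has two special ends. For $e>1$ it is not a band. Finally, automorphisms act freely and preserve the fibres over $\bar\Gamma$. Hence a reduced walk has no non-trivial automorphism, and its double has exactly one, the reflection interchanging the two copies.
\end{proof}

\begin{lemma}\label{L:Dihedral}
Let $\Lambda = \RR\langle u^{\pm 1}, j\rangle/(j^2+1,\, ju - u^{-1}j)$. The indecomposable finite dimensional $\Lambda$-modules are the $N(\lambda, s) = \Lambda/\Lambda g_\lambda(u)^s$ with $\lambda \in \CC^\ast$ and $s \in \NN$. We have $N(\lambda, s) \cong N(\lambda', s')$ if and only if $s = s'$ and $\lambda' \in \{\lambda^{\pm 1}, \bar\lambda^{\pm 1}\}$. The algebra $\Delta(N(\lambda, s))$ is $\RR[\lambda]$ if $|\lambda| \ne 1$, $\CC$ if $\lambda = \pm 1$, and $\HH$ otherwise.
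\end{lemma}

\begin{proof}
Let $N_\lambda$ be the $g_\lambda$-primary component of a module $N$. Then $jN_\lambda = N_{1/\lambda}$, so an indecomposable module equals $N_\lambda + N_{1/\lambda}$ for some $\lambda$. If $|\lambda| \ne 1$, the sum is direct. Then $N \mapsto N_\lambda$ is an equivalence from such modules to the $g_\lambda$-primary $\RR[u]$-modules, with induction as its inverse.

If $|\lambda| = 1$, then $\mathfrak p = \Lambda g_\lambda = g_\lambda \Lambda$ is an ideal, and $N$ is killed by some $\mathfrak p^n$. The algebra $\Lambda/\mathfrak p = \RR[\lambda] \oplus \RR[\lambda] j$ is $\CC$ for $\lambda = \pm 1$ and $\HH$ otherwise. So $\Lambda/\mathfrak p^n$ is a local algebra whose radical is principal on both sides. It is therefore uniserial, and its indecomposable modules are the $\Lambda/\mathfrak p^s$ with $s \le n$.
\end{proof}

\begin{theorem}\label{T:Complexes}
The indecomposable objects of $D^b(A\md)$ are precisely the complexes $X(\Gamma)$ for strings $\Gamma$, and $X(\Gamma, \lambda, s)$ for oriented bands $\Gamma$, $\lambda \in \CC^\ast$ and $s \in \NN$. Two of them are isomorphic if and only if their parameters are related by a sequence of the following operations: an isomorphism of strings or of oriented bands; replacing $\lambda$ by $\bar\lambda$; reversing the orientation while replacing $\lambda$ by $\lambda^{-1}$. The algebra $\Delta$ is as follows:
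\begin{equation}\label{E:Table}
\begin{array}{l|c}
\text{non-symmetric string} & \RR \\
\text{symmetric string} & \CC \\
\text{non-symmetric band, or any band with } |\lambda| \ne 1 & \RR[\lambda] \\
\text{symmetric band with } \lambda = \pm 1 & \CC \\
\text{symmetric band with } |\lambda| = 1,\ \lambda \ne \pm 1 & \HH
\end{array}
\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem \ref{T:Nodal} and Lemma \ref{L:Double}. For a reduced walk without special ends, $\Lambda_\Gamma$ is $\RR$ or $\RR[u^{\pm 1}]$, and there is nothing more to prove. Let $\Gamma$ be the double of a reduced walk $\bar\Gamma$. A representation $N$ of $\Gamma$ gives a representation $\bar N$ of $\bar\Gamma$ by summing over the fibres, and $X(\Gamma, N) = X(\bar\Gamma, \bar N)$ by definition.

If $\bar\Gamma$ has one special end, then $\Lambda_{\bar\Gamma} = \CC$. For $N_v = \RR$ the module $\bar N$ has real dimension two, so it is the unique indecomposable $\CC$-module.

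Let $\bar\Gamma$ have two special ends and $r'$ arrows. At one end, $\Lambda_{\bar\Gamma} = \CC \ast_\RR \CC$ is generated by $j$ and $j' = \tau^{-1} j \tau$, where $\tau = \theta (j\theta)^{r'-1}$ is the transport to the other end. The same word applied at the other end is $\pm\tau^{-1}$. Hence $u = (\theta j)^{2r'} = \pm j'j$, and the generators $u$, $j$ identify $\Lambda_{\bar\Gamma}$ with the algebra $\Lambda$ of Lemma \ref{L:Dihedral}. If $v \in \Gamma$ lies over the chosen end, then $\bar N$ is the module $N_v \oplus jN_v = \Lambda \otimes_{\RR[u^{\pm 1}]} N_v$. Thus $X(\Gamma, \lambda, s)$ corresponds to $N(\lambda, s)$, and Lemma \ref{L:Dihedral} completes the proof.
\end{proof}

\begin{remark}
The list over $\CC$ in \cite{BG} has four classes: bands and usual, special and bispecial strings. Over $\RR$ two classes suffice, because symmetric strings and bands stay indecomposable for all values of the parameters.
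\end{remark}

\section{Indecomposable representations of the real Gelfand order}

A direct sum of copies of $P$, $Q$ and $L$ lies in some $L^r$, each $P$ occupying two consecutive coordinates. As in \cite{BD}, matrices act on such sums by right multiplication.

\begin{definition}\label{D:Modules}
A \emph{string module} is the cokernel of the matrix $\diag(t^{c_1}, \dots, t^{c_r})$, viewed as a map of one of the following types, where $U, U' \in \{Q, L\}$:
$$
\begin{array}{lll}
\text{(I)} & U \oplus P^{a-1} \oplus U' \lar P^a, & r = 2a,\ a \ge 1; \\
\text{(II)} & U \oplus P^{a} \lar P^a \oplus Q, & r = 2a+1,\ a \ge 0; \\
\text{(III)} & P^{a+1} \lar Q \oplus P^a \oplus Q, & r = 2a+2,\ a \ge 0.
\end{array}
$$
Here $c_i \in \NN$, except that $c_i = 0$ is also allowed when the $i$-th coordinate belongs to a summand $Q$ of the source and to a summand $P$ of the target. \emph{Reversal} is the operation $(U, c, U') \mapsto (U', c^\op, U)$ in type (I) and $c \mapsto c^\op$ in type (III). The module is \emph{symmetric} if it is of type (I) or (III) and its parameters are fixed by reversal.

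Now let $c \in \NN^{2a}$ be a sequence whose $a$ cyclic shifts by an even number of places are pairwise distinct. Let $\lambda \in \CC^\ast$, $s \in \NN$, and let $\Phi$ be the companion matrix of $g_\lambda^s$, of size $d = s \deg g_\lambda$. The \emph{band module} $M(c, \lambda, s)$ is the cokernel of
$$
\begin{pmatrix}
0 & t^{c_1} I_d & & \\
& \ddots & \ddots & \\
& & 0 & t^{c_{2a-1}} I_d \\
t^{c_{2a}} \Phi & & & 0
\end{pmatrix}
\colon (P \otimes \RR^d)^a \lar (P \otimes \RR^d)^a.
$$
It is \emph{symmetric} if $c^\op$ is an even cyclic shift of $c$.
\end{definition}

\begin{theorem}\label{T:Modules}
The indecomposable objects of $\Rep(A)$ are precisely the string and band modules. Moreover, the following statements hold.
\begin{enumerate}
\item[(a)] Two string modules are isomorphic if and only if they have the same type and their parameters coincide or differ by reversal. Two band modules are isomorphic if and only if their parameters are related by a sequence of even cyclic shifts of $c$ and operations $\lambda \mapsto \bar\lambda$ and $(c, \lambda) \mapsto (c^\op, \lambda^{-1})$. No string module is a band module.
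\item[(b)] The algebra $\Delta(M)$ is given by \eqref{E:Table}.
\item[(c)] The top is $S^a$, $S^a \oplus T$, $S^a \oplus T^2$ in types {\rm (I), (II), (III)}, and $S^{ad}$ for a band module.
\item[(d)] The dimension vector $([M:S], [M:T])$ of a string module is $(|c|+q-1, |c|)$, where $q \in \{0,1,2\}$ is the number of summands $Q$ of the source. That of a band module is $(d|c|, d|c|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A minimal complex $X = (X_1 \to X_0)$ is the direct sum of the minimal presentation of $M = H_0(X)$ and a complex concentrated in degree one. Hence $H_0$ gives a bijection between the isomorphism classes of indecomposable such complexes with $X_0 \ne 0$ and those of indecomposable objects of $A\md$. The map $\End(X) \to \End(M)$ is surjective and $\End(X)$ is local, so $\Delta(X) \cong \Delta(M)$. After inverting $t$, all arrows become isomorphisms. So $M$ is finite dimensional if and only if every vertex of degree zero lies on an arrow.

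We therefore need the strings and bands in degrees $0$ and $1$ with $r \ge 1$ arrows and without labels $(0, i, \infty)$. Consecutive arrows are joined by $\alpha$-edges, which lie alternately in degrees $0$ and $1$. In a string, each such edge contributes a summand $P$ on two consecutive coordinates. An end of a string is a $Q$-vertex of degree $0$ or $1$, or a vertex labelled $(1, L, \infty)$. In the last case the end is joined by an $\alpha$-edge to the source of an arrow, and the differential on the corresponding summand $P$ factors through the surjection $P \to L$. Replacing this summand by $L$ does not change the cokernel. Strings with two, one or no ends in degree $1$ thus give the types (I), (II), (III). The conditions on the $c_i$ say that $m \ge 1$ for each arrow. The only freedom is the direction in which the string is read, and in type (II) we have fixed it by starting in degree $1$.

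For an oriented band, start at a vertex of degree $0$ in the orientation, apply $\alpha, \beta, \alpha, \dots$, and let $c_1, \dots, c_{2a}$ be the exponents of the arrows we meet. This gives the block-cyclic matrix, whose monodromy is right multiplication by $\Phi$. Another starting vertex shifts $c$ by an even number of places, and the opposite orientation gives $c^\op$. Hence the classification, (a) and (b) follow from Theorem \ref{T:Complexes}. Part (c) holds because the target is the projective cover.

For (d), let $F' \to F''$ be the defining map, with $F', F'' \subseteq L^n$, and put $d = 1$ for a string module. The module $L/tL$ has composition factors $S$ and $T$. So the cokernel of the same matrix on $L^n$ has class $d|c|([S]+[T])$. Since $L/Q \cong S \cong L^2/P$, we get
$$
[M] = d|c|\bigl([S]+[T]\bigr) + \bigl(\kappa(F') - \kappa(F'')\bigr)[S],
$$
where $\kappa$ counts the summands $P$ and $Q$. The difference is $q-1$ in each of the types (I)--(III), and $0$ for a band module.
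\end{proof}

\begin{remark}
By (c), the top is simple exactly in type (II) with $a=0$, in type (I) with $a=1$, and for bands with $a=d=1$. These are the cases (I), (II)(a)--(c) and (II)(d) of \cite[Theorem 4.6]{BD}. The parameter $\lambda$ there differs from ours by a sign.
\end{remark}

\begin{corollary}
The dimension vector $(d_1, d_2)$ of an indecomposable object of $\Rep(A)$ satisfies $|d_1 - d_2| \le 1$. For $n \ge 0$, the number of indecomposable objects is
$$
\begin{array}{c|c|c}
\text{dimension vector} & n \text{ even} & n \text{ odd} \\ \hline
(n+1, n) & 2^{n-1} + 2^{n/2-1} & 2^{n-1} \\
(n, n+1) & 2^n & 2^n + 2^{(n-1)/2}
\end{array}
$$
For $n \ge 1$ there are $2^n$ string modules of dimension vector $(n,n)$. Band modules of this dimension vector exist if and only if $n \ge 2$.
\end{corollary}

\begin{proof}
An integer $h \ge 1$ has $2^{h-1}$ compositions, half of them of even length if $h \ge 2$. The number of palindromic compositions of even length is $2^{h/2-1}$ for even $h$, and $0$ for odd $h$.

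If $q=2$, adding $1$ to $c_1$ and $c_r$ gives the compositions of $n+2$ of even length, to be counted up to reversal. If $q=1$, we may take $U=Q$, and adding $1$ to $c_1$ gives all compositions of $n+1$. If $q=0$, type (II) gives the compositions of $n+1$ of odd length, while each of the types (I) and (III) gives those of even length up to reversal. Finally, a band has $|c| \ge 2$, and $c = (1, n-1)$ is allowed for every $n \ge 2$.
\end{proof}

\section{Real forms of Harish-Chandra modules for the group $\SL_2(\RR)$}

By the principal block we mean the Harish-Chandra modules on which the Casimir element is nilpotent and $-1 \in \SO_2(\RR)$ acts trivially; the second condition is implicit in \cite{BD}. By \cite[Theorem 6.8]{BD}, Theorem \ref{T:Modules} lists all indecomposable real modules in this block. The complex block is equivalent to $\Rep(\CC \otimes_\RR A)$, compatibly with complex conjugation $N \mapsto \bar N$. On representations of \eqref{E:Quiver}, this functor conjugates the matrices and interchanges $+$ and $-$; see \cite[Section 6]{BD}. Write $M_\CC = \CC \otimes_\RR M$.

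\begin{corollary}\label{C:Forms}
Let $N$ be an indecomposable complex Harish-Chandra module in the principal block. Then $N$ is a summand of $M_\CC$ for a unique indecomposable object $M$ of $\Rep(A)$, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\Delta(M) = \RR$ and $N \cong M_\CC$.
\item[(b)] $\Delta(M) = \CC$, $M_\CC \cong N \oplus \bar N$ and $N \not\cong \bar N$.
\item[(c)] $M = M(c, \lambda, s)$ is a symmetric band module with $|\lambda| = 1$ and $\lambda \ne \pm 1$. Then $M_\CC \cong N^2$ and $N \cong \bar N$, but $N$ has no real form.
\end{enumerate}
The dimension vectors of the representations of \eqref{E:Quiver} occurring in {\rm (c)} are exactly the $(2n, 2n, 2n)$ with $n \in \NN$, and each of them occurs for a one-parameter family.
\end{corollary}

\begin{proof}
Restriction of scalars gives $(N|_\RR)_\CC \cong N \oplus \bar N$ and $M_\CC|_\RR \cong M^2$. By the Krull--Schmidt theorem, $M$ exists and is unique. We have $\Delta(M_\CC) = \CC \otimes_\RR \Delta(M)$, which is $\CC$, $\CC \times \CC$ or $M_2(\CC)$. Accordingly, $M_\CC$ is indecomposable, or has two non-isomorphic, or two isomorphic indecomposable summands. In the last two cases $N|_\RR \cong M$, so $M_\CC \cong N \oplus \bar N$, and $N$ has no real form by the uniqueness of $M$. Now apply \eqref{E:Table}.

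In case (c) we have $d = 2s$, so $N$ has dimension $s|c|$ at each vertex. The number $|c|$ is even, because the symmetry of $c$ interchanges the even and the odd places. The choice $c = (n,n)$, $s=1$ gives the required families.
\end{proof}

\begin{example}
The smallest modules in (c) can be checked by hand. For real $\mu < 0$, place $\CC^2$ at each vertex of \eqref{E:Quiver} and put
$$
a_+ = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \quad
a_- = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}, \quad
b_+ = \begin{pmatrix} 0 & 0 \\ 1 & -1 \end{pmatrix}, \quad
b_- = \begin{pmatrix} 0 & 0 \\ \mu & -1 \end{pmatrix}.
$$
An isomorphism with the conjugate representation gives an antilinear bijection $\tau$ at the vertex $\star$ that interchanges the images of $a_\pm$ and the kernels of $b_\pm$. Conversely, each such $\tau$ extends to an isomorphism. These maps are $\tau(z_1, z_2) = \gamma(\bar z_2, \mu \bar z_1)$ with $\gamma \in \CC^\ast$. As $\tau^2 = \mu|\gamma|^2 < 0$, none of them is an involution.
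\end{example}

\begin{remark}
Over $\QQ$ infinitely many division algebras occur in a single dimension vector. Define $A$ by \eqref{E:Order} with $R = \QQ[[t]]$, and apply Theorem \ref{T:Nodal} to the walk with one arrow $t\colon L \to L$ and two special ends. Its algebra is the rational form of the algebra $\Lambda$ of Lemma \ref{L:Dihedral}. For $b \in \QQ \setminus \{0,1\}$, impose the relation $u + u^{-1} = 2(1+b)/(1-b)$. Then $u - u^{-1}$ anticommutes with $j$ and has square $16b/(1-b)^2$, so the quotient is the quaternion algebra $(b, -1)_\QQ$. Hence every quaternion division algebra over $\QQ$ that is split by $\QQ(i)$ equals $\Delta(M)$ for an indecomposable module $M$ of dimension vector $(4,4)$.
\end{remark}

\end{document}
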